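\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Popp}{\mu_{\mathrm{Popp}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Commutators and the Weyl law]{Commutators and the Weyl law in
sub-Riemannian geometry: the 4D quasi-contact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savale's sharp and improved Weyl laws for the
sub-Riemannian (sR) Laplacian of a four dimensional quasi-contact manifold,
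and obtain both in pointwise form. Commutators with two vector fields that
preserve the distribution take the place of Birkhoff normal forms, exotic
pseudo-differential operators and the wave parametrix. We also correct the
leading constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a sub-Riemannian (sR) manifold, lengths are measured only along a bracket
generating subbundle of the tangent bundle; see \cite{Mon}. The associated
Laplacian is hypoelliptic \cite{Ho67}, and the leading term in its Weyl law is
classical \cite{Met,MS}. Remainders are harder. In the Riemannian case they
come from a parametrix for the wave equation \cite{Ho68,DG}, but the usual
construction breaks down at the characteristic variety, where most sR
eigenfunctions concentrate. Savale \cite{Sav} overcame this in the four
dimensional quasi-contact case, and found that abnormal curves enter the
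remainder estimate. Our aim is to prove his Weyl laws without a parametrix.

The setting is as follows. Let $X$ be a closed oriented four dimensional
manifold. Let $a$ be a nowhere vanishing one form such that $da$ has rank two
on $E=\ker a$, and let $g^E$ be a metric on $E$. The integral curves of the
line field $L^E=\ker(a\wedge da)\subset E$ are called \emph{characteristics}.
Given a smooth volume $\mu$, the sR Laplacian $\Delta=\Delta_{g^E,\mu}$ is the
operator on $L^2(X,\mu)$ with quadratic form $\int_X|du|_E|^2\mu$. Write
$0=\lambda_0\le\lambda_1\le\dots$ for its eigenvalues, $\varphi_j$ for
corresponding orthonormal eigenfunctions, and
$N(\lambda)=\#\{j:\lambda_j\le\lambda\}$. The Popp volume $\Popp$ is recalled
in Section \ref{sec:qc}. The result to be proved is \cite[Theorem 1]{Sav}.

\begin{thm}\label{thm:main}
As $\lambda\to\infty$,
\begin{equation}\label{eq:sharp}
N(\lambda)=\frac{1}{60\pi}\lambda^{5/2}\int_X\Popp+O(\lambda^2).
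\end{equation}
If the closed characteristics cover a set of measure zero, then the remainder
is $o(\lambda^2)$.
\end{thm}

The constant printed in \cite{Sav} is $\frac1{24\pi}$, with the same
normalization of $\Popp$, and it needs correcting. Our value is computed in
\eqref{eq:constant}. It also follows by Karamata's theorem from the heat
coefficient $\frac{1}{32\sqrt\pi}\int_X\Popp$ found in
\cite[Sec.~7.1]{Sav}, since $32\sqrt\pi\,\Gamma(7/2)=60\pi$.

We deduce Theorem \ref{thm:main} from a stronger statement about
$N(\lambda;p)=\sum_{\lambda_j\le\lambda}|\varphi_j(p)|^2$.

\begin{thm}\label{thm:local}
Uniformly in $p\in X$,
\begin{equation}\label{eq:local}
N(\lambda;p)=\frac{1}{60\pi}\frac{\Popp}{\mu}(p)\,\lambda^{5/2}+O(\lambda^2).
\end{equation}
At every point $p$ whose characteristic is not closed, the remainder is
$o(\lambda^2)$.
\end{thm}

Two vector fields preserving $E$ carry the proof. The first is a dilation $Y$.
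The restriction of $\Delta$ to a thin tube around a characteristic arc extends
to an operator on $\R^4$ whose commutator with $Y$ is positive. The spectral
function of this model is therefore smooth, and scaling gives its asymptotics.
Finite propagation speed then yields \eqref{eq:local}. The second vector field
$\Theta$ is transverse to $E$ on the arc and vanishes outside the tube. As an
operator it has weight two, yet its commutator with the Laplacian has weight
two rather than three. This confines most of a wave to the tube, however long
the arc is, and gives the improved remainder.

The only earlier proof of Theorem \ref{thm:main} known to us is that of
\cite{Sav}. It puts $\Delta$ in Birkhoff normal form by Fourier integral
operators, builds a second microlocal Hermite calculus, proves an Egorov
theorem in it, and sums a wave parametrix over the Landau levels. The work on
the three dimensional contact case \cite{Mel84,CHT18,CdV} also rests on normal
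forms. From the theory of sR Laplacians we use only the subelliptic estimate,
essential self-adjointness and finite propagation speed, and we use no result
of \cite{Sav}. The calculus of that paper also gives theorems on the wave
trace, propagation of singularities and quantum ergodicity, which we do not
reprove.

Several of our tools are borrowed. Proposition \ref{prop:mourre} is proved by
the method of Mourre \cite{Mou} and Jensen--Mourre--Perry \cite{JMP}. See
\cite{Jen} for high energy estimates of this kind, and \cite{Man} for positive
commutators with dilations on Carnot groups. The rescaling and parity argument
in Lemma \ref{lem:scale} is familiar for heat kernels \cite{Met,CHT21}, and
appears in \cite[Sec.~7.1]{Sav}. Using perturbation theory for very short
times and a propagation estimate for longer ones is Ivrii's strategy
\cite{Ivr}. In the elliptic case, smooth spectral asymptotics for non-trapping
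operators are due to \cite{PS,Vai}, and the Tauberian arguments go back to
\cite{Lev,Ava,Ho68,DG,Saf}. Commuting a vector field through the wave equation
is Klainerman's method \cite{Kla}, and the approximate conservation of the
Reeb momentum is central to \cite{CHT18}. What we add is the model on a long
tube and the comparison by means of $\Theta$ in Section \ref{sec:global}.

Section \ref{sec:sr} fixes coordinates and states the facts that we quote.
Section \ref{sec:model} proves a Weyl law for model operators on $\R^4$.
Section \ref{sec:global} constructs the models and compares them with $\Delta$.
The two theorems are proved in Section \ref{sec:weyl}.

\section{Sub-Riemannian preliminaries}\label{sec:sr}

\subsection{Quasi-contact case}\label{sec:qc}
Let $Z$ be a unit section of $L^E$. Since $i_Z(a\wedge da)=0$ and $a(Z)=0$, the
form $L_Za=i_Zda$ is a multiple of $a$. Hence the flow of $Z$ preserves $E$.
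The Popp volume is the density with $\Popp(Z,e_1,e_2,[e_1,e_2])=1$ for every
local orthonormal frame $(Z,e_1,e_2)$ of $E$. This agrees with the form
$Z^*\wedge a_{g^E}\wedge da_{g^E}$ of \cite{Sav}.

Write points of $\R^4$ as $x=(x_0,x')$ with $x'=(x_1,x_2,x_3)$. The vector
fields
\[
U_0=\partial_0,\qquad U_1=\partial_1-\tfrac12x_2\partial_3,\qquad
U_2=\partial_2+\tfrac12x_1\partial_3
\]
satisfy $[U_1,U_2]=\partial_3$. They are left invariant for the group law
$y\cdot x=y+x+\tfrac12(0,0,0,y_1x_2-y_2x_1)$, and homogeneous under the
dilations $\delta_hx=(hx_0,hx_1,hx_2,h^2x_3)$. A metric on their span is
described by the matrix $g=(g^{ij})_{0\le i,j\le2}$ of the dual metric, so
that $|du|_E|^2=\sum g^{ij}\,U_iu\,\overline{U_ju}$.

\begin{lem}\label{lem:darboux}
Suppose that $\gamma(t)=e^{tZ}p$ is injective on $[-2\ell,2\ell]$. There are
coordinates near this arc in which $\gamma(t)=(t,0)$, the bundle $E$ is spanned
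by $U_0,U_1,U_2$, and $g(x_0,0)=\diag(1,G(x_0))$ with $G$ a $2\times2$ block.
\end{lem}

\begin{proof}
The form $a$ restricts to a contact form on a small transversal to $Z$ through
$p$. Take Darboux coordinates $x'$ there, centered at $p$. The map
$(x_0,x')\mapsto e^{x_0Z}x'$ is an embedding near
$[-2\ell,2\ell]\times\{0\}$. As the flow preserves $E$, in this chart
$E=\ker\big(dx_3+\frac12(x_2dx_1-x_1dx_2)\big)$. Now replace $x_0$ by
$x_0+\alpha_1(x_0)x_1+\alpha_2(x_0)x_2$, where $\alpha_i=g^E(Z,U_i)$ along
$\gamma$. The equation of $E$ is unchanged. Along $\gamma$ we now have
$dx_0|_E=g^E(Z,\cdot)$, so $g^{0j}=dx_j(Z)$. This is $1$ for $j=0$ and $0$ for
$j=1,2$.
\end{proof}

\subsection{sR Laplacian}
In such coordinates write $\mu=e^{2f}dx$. The unitary map $u\mapsto e^fu$ from
$L^2(\mu)$ to $L^2(dx)$ turns $\Delta$ into
\begin{equation}\label{eq:H}
H=\sum_{i,j}(U_i-U_if)^*g^{ij}(U_j-U_jf)=\sum_{i,j}U_i^*g^{ij}U_j+V,
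\end{equation}
where $V=\sum\big(U_i(g^{ij}U_jf)+g^{ij}\,U_if\,U_jf\big)$. We make this
identification throughout, and quote two standard facts.

\smallskip
\noindent\textbf{(A) Subelliptic estimate} (\cite{Ho67}; for uniformity see
\cite[App.~B]{CHT21}). Given balls $B\Subset B'$ and $k\ge0$, there are $l$
and $C$ with
\[
\|u\|_{C^k(B)}\le C\sum_{j\le l}\|H^ju\|_{L^2(B')}.
\]
They are uniform when $g$ has a fixed positive lower bound and $g,f$ stay in a
bounded subset of $C^\infty(B')$.

\smallskip
\noindent\textbf{(B) Finite propagation speed} (\cite{Str}, \cite{Mel86,Sik}).
On a complete sR manifold with a smooth volume, the sR Laplacian is
essentially self-adjoint on $C_c^\infty$. If $P$ is its square root, the kernel
of $\cos(tP)$ is supported on pairs of points at sR distance at most $|t|$.

\smallskip
It follows that $\cos(tP)$ and $\sin(tP)/P$ preserve $C_c^\infty$ and act on
it smoothly in $t$. If $v(t)\in C_c^\infty$ is smooth in $t$ and
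$\partial_tv(0)=0$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
v(t)-\cos(tP)v(0)=\int_0^t\frac{\sin((t-s)P)}{P}\,(\partial_s^2+P^2)v(s)\,ds.
\end{equation}
We say that $F$ is \emph{of type $T$} if it is an even Schwartz function on
$\R$ and $\hat F$ is supported in $[-T,T]$. In that case
\begin{equation}\label{eq:fourier}
F(P)=\frac1{2\pi}\int_{-T}^T\hat F(t)\cos(tP)\,dt.
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $\langle s\rangle=(1+s^2)^{1/2}$ and
$|F|_m=\sup_s\langle s\rangle^m|F(s)|$. From now on $\lambda$ is a frequency,
that is, a spectral parameter for the square root of the Laplacian.

\section{Model operators}\label{sec:model}

For $0<\kappa\le1$ put $(\kappa_0,\kappa_1,\kappa_2)=(\kappa,1,1)$ and
\[
Y=\kappa x_0\partial_0+x_1\partial_1+x_2\partial_2+2x_3\partial_3 .
\]
Then $[U_j,Y]=\kappa_jU_j$, and $Y$ commutes with the dilations $\delta_h$.

\begin{defn}\label{def:model}
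A \emph{model} is an operator \eqref{eq:H} on $L^2(\R^4,dx)$, together with a
choice of $\kappa$, such that:
\begin{enumerate}
\item $f\in C_c^\infty(\R^4)$, and $g$ is the sum of a constant matrix, a
compactly supported smooth function of $x_0$, and a compactly supported smooth
function of $x$;
\item for some $c>0$, both $g\ge c$ and
$M(g)\coloneqq\big((\kappa_i+\kappa_j)g^{ij}-Yg^{ij}\big)_{ij}\ge c$ on $\R^4$.
\end{enumerate}
\end{defn}

Fix a model and let $P=\sqrt H$. All constants in this section depend only on
$\kappa$, on $c$, and on bounds for the functions in (1), their derivatives
and their supports. Let $W$ be the completion of $C_c^\infty(\R^4)$ in the norm
$\|u\|_W^2=\|u\|^2+\sum\|U_ju\|^2$, which is equivalent to
$\|\langle P\rangle u\|^2$. Also set $\|u\|_{Y,m}=\sum_{j\le m}\|Y^ju\|$.

\subsection{Positive commutator}

\begin{prop}\label{prop:mourre}
There is $\lambda_*\ge1$ such that, for every $\phi\in C_c^\infty(\R^4)$, the
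function $\nu_\phi(\lambda)=\|\one_{[0,\lambda]}(P)\phi\|^2$ is smooth for
$\lambda>\lambda_*$ and satisfies there
\[
|\nu_\phi^{(k+1)}(\lambda)|\le C_k\lambda^{-k-1}\|\phi\|_{Y,k+3}^2,\qquad k\ge0 .
\]
\end{prop}

\begin{proof}
The operator $A=Y+\frac12\operatorname{div}Y$ generates a unitary group with
$e^{-\tau A}U_je^{\tau A}=e^{\kappa_j\tau}U_j$. So the group preserves $W$, and
\[
e^{-\tau A}He^{\tau A}=\sum U_i^*\,e^{(\kappa_i+\kappa_j)\tau}
(g^{ij}\circ e^{-\tau Y})\,U_j+V\circ e^{-\tau Y}.
\]
All $Y^jg$ and $Y^jV$ are bounded, so this is a smooth family of bounded
operators $W\to W^*$. Its derivatives at $\tau=0$ are the symmetric operators
$H^{(0)}=H$, $H^{(j+1)}=[H^{(j)},A]$. In particular
$H^{(1)}=\sum U_i^*M(g)^{ij}U_j-YV$.

Give $W$ the norm $\|u\|_\lambda^2=\lambda^2\|u\|^2+\sum\|U_ju\|^2$ and $W^*$
the dual norm. For $\lambda\ge1$ each $H^{(j)}:W\to W^*$ is bounded uniformly
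in $\lambda$, and the inclusions $W\to L^2\to W^*$ each have norm at most
$\lambda^{-1}$. Since $M(g)\ge c$, we can choose $b>0$ small and then
$\lambda_*$ large so that, for some $c_1>0$,
\begin{equation}\label{eq:positive}
\langle(H^{(1)}-bH)u,u\rangle+b\lambda^2\|u\|^2\ge c_1\|u\|_\lambda^2,
\qquad\lambda\ge\lambda_* .
\end{equation}

Fix $k$, put $m=k+2$, and let $\re z=\lambda^2\ge\lambda_*^2$, $\im z>0$.
Consider the Taylor polynomials of $e^{i\epsilon A}He^{-i\epsilon A}$ and
$e^{i\epsilon A}\phi$,
\[
K_\epsilon=\sum_{j\le m}\frac{(-i\epsilon)^j}{j!}H^{(j)},\qquad
\phi_\epsilon=\sum_{j\le m}\frac{(i\epsilon)^j}{j!}A^j\phi .
\]
By \eqref{eq:positive}, for $0<\epsilon\le1$ the number
$q=\langle(K_\epsilon-z)u,u\rangle$ satisfies
\[
-\im q-b\epsilon\re q\ge(c_1\epsilon-C\epsilon^2)\|u\|_\lambda^2 .
\]
By the Lax--Milgram lemma there is $\epsilon_0=\epsilon_0(k)$ such that
$R_\epsilon=(K_\epsilon-z)^{-1}:W^*\to W$ exists for
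$0<\epsilon\le\epsilon_0$ and has norm at most $C/\epsilon$. Thus
$R_\epsilon^{k+1}$ has norm at most $C\epsilon^{-k-1}\lambda^{-2k-2}$ on
$L^2$.

Differentiate
$e^{-\tau A}R_\epsilon e^{\tau A}=(e^{-\tau A}K_\epsilon e^{\tau A}-z)^{-1}$
and its powers at $\tau=0$. This justifies
$[R_\epsilon,A]=-R_\epsilon[K_\epsilon,A]R_\epsilon$ and the Leibniz rule for
$[R_\epsilon^{k+1},A]$, as identities of forms on $C_c^\infty$. Since
$\partial_\epsilon K_\epsilon=-i[K_\epsilon,A]+O_{W\to W^*}(\epsilon^m)$, we
obtain
\begin{align*}
\partial_\epsilon R_\epsilon^{k+1}&=-i[R_\epsilon^{k+1},A]
+O_{L^2\to L^2}(\epsilon^{m-k-2}\lambda^{-2k-2}),\\
\partial_\epsilon(\phi_{\pm\epsilon})&=\pm iA\phi_{\pm\epsilon}
+O_{L^2}(\epsilon^m\|A^{m+1}\phi\|).
\end{align*}
Let $J(\epsilon)=\langle R_\epsilon^{k+1}\phi_\epsilon,\phi_{-\epsilon}\rangle$.
As $A$ is skew-adjoint, the three main terms in $J'(\epsilon)$ cancel. Hence
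both $|J'(\epsilon)|$ and $|J(\epsilon_0)|$ are at most
$C\lambda^{-2k-2}\|\phi\|_{Y,k+3}^2$. Since $\im z>0$, the operator
$H-z:W\to W^*$ is invertible, so $J$ is continuous at $\epsilon=0$. Therefore
\[
\big|\partial_z^k\langle(H-z)^{-1}\phi,\phi\rangle\big|=k!\,|J(0)|
\le C_k(\re z)^{-k-1}\|\phi\|_{Y,k+3}^2
\]
uniformly in $\im z>0$. By Stone's formula, the spectral measure of $H$ in the
state $\phi$ has a smooth density on $(\lambda_*^2,\infty)$ whose derivatives
obey the same bounds. The substitution $\re z=\lambda^2$ finishes the proof.
\end{proof}

\subsection{Rescaling}
For $|h|\le1$ let $H_h=P_h^2$ be the operator \eqref{eq:H} with coefficients
$g\circ\delta_h$ and $f\circ\delta_h$. Its coefficients are smooth in $(h,x)$,
and $H_0=\sum U_i^*g^{ij}(0)U_j$. Apply (A) in each variable of the kernel of
$F(P_h)$. For every ball $B$ and every $k$ this gives $m$ and $C$ such that
\begin{equation}\label{eq:kernel}
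\|F(P_h)(\cdot,\cdot)\|_{C^k(B\times B)}\le C|F|_m,\qquad|h|\le1,
\end{equation}
for all bounded Borel functions $F$ with rapid decay. For $h\ne0$ we have
$H_h(u\circ\delta_h)=h^2(Hu)\circ\delta_h$, and so
\begin{equation}\label{eq:scaling}
F(P_h)(x,y)=|h|^5F(|h|P)(\delta_hx,\delta_hy).
\end{equation}
In particular $F(P_h)(0,0)$ is even in $h$.

\begin{lem}\label{lem:scale}
There are $m\ge1$ and $C$ such that, for $0<h\le1$ and every $F$ of type $1$,
\[
|F(P_h)(0,0)-F(P_0)(0,0)|\le Ch^{3/2}|F|_m .
\]
\end{lem}

\begin{proof}
Write $H_h=H_0+hH'+h^2H_h''$, where $H'$ and $H''_h$ are second order operators
with coefficients locally bounded uniformly in $h$. For smooth $u$ supported
in the unit ball and $|t|\le1$, put
\[
u_0(t)=\cos(tP_0)u,\qquad
u_1(t)=-\int_0^t\frac{\sin((t-s)P_0)}{P_0}H'u_0(s)\,ds .
\]
By (A) and (B) these are supported in a fixed ball, with $C^2$ norms at most
$C\|u\|_{C^l}$ for some $l$. Hence
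$(\partial_t^2+H_{\pm h})(u_0\pm hu_1)=O_{L^2}(h^2\|u\|_{C^l})$, and
\eqref{eq:duhamel} gives
$\cos(tP_{\pm h})u=u_0\pm hu_1+O_{L^2}(h^2\|u\|_{C^l})$. By
\eqref{eq:fourier}, the operator $D=F(P_h)+F(P_{-h})-2F(P_0)$ then satisfies
\[
\|Du\|\le Ch^2|F|_2\,\|u\|_{C^l}.
\]
Put $d=l+6$. Choose a real $u$ with integral one whose moments of orders
$1,\dots,3d$ vanish, and let $u^r=r^{-4}u(\cdot/r)$ for $0<r\le1$. Taylor's
formula and \eqref{eq:kernel} give
\[
|D(0,0)|\le|\langle Du^r,u^r\rangle|+Cr^{3d}|F|_m
\le C(h^2r^{-d}+r^{3d})|F|_m .
\]
Take $r=h^{1/(2d)}$. By evenness, $D(0,0)=2F(P_h)(0,0)-2F(P_0)(0,0)$.
\end{proof}

\subsection{Spectral function}
Let $n(\lambda)=\one_{[0,\lambda]}(P)(0,0)$. Fix a real function $\eta$ of type
$1$ with $\eta(1)=1$. For $\lambda\ge1$ define, using \eqref{eq:scaling},
\begin{equation}\label{eq:phi}
\Phi_\lambda=\eta(P_{1/\lambda})(\cdot,0),\qquad
\phi_\lambda=\eta(P/\lambda)(\cdot,0)=\lambda^5\,\Phi_\lambda\circ\delta_\lambda .
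\end{equation}
By (B) and \eqref{eq:kernel}, the $\Phi_\lambda$ are supported in a fixed ball
and are bounded in $C^\infty$.

\begin{prop}\label{prop:modelweyl}
We have $n(\lambda)=c_0\lambda^5+O(\lambda^{15/4})$, where
$c_0=\frac1{60\pi}\frac{\Popp}{dx}(0)$.
\end{prop}

\begin{proof}
By \eqref{eq:scaling} and \eqref{eq:kernel},
$n(\lambda)\le C\langle\lambda\rangle^5$. By \eqref{eq:phi},
$\|\phi_\lambda\|_{Y,m}\le C_m\lambda^{5/2}$. Since
$d\nu_{\phi_\lambda}(s)=\eta(s/\lambda)^2dn(s)$, Proposition \ref{prop:mourre}
applied near $s=\lambda$ shows that $n$ is smooth for $\lambda>\lambda_*$, with
\begin{equation}\label{eq:symbol}
|n^{(k)}(\lambda)|\le C_k\lambda^{5-k}.
\end{equation}

Let $n_h(s)=\one_{[0,s]}(P_h)(0,0)$, extended to $s<0$ as an odd function. For
$0<h\le1$ and $s\ge0$ we have $n_h(s)=h^5n(s/h)$. By homogeneity,
$n_0(s)=c_0s^5$ for some constant $c_0$. Choose $\rho$ of type $1$ with
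$\hat\rho=1$ near $0$. With $m$ as in Lemma \ref{lem:scale} and $\lambda$
large, put
\[
\Lambda=\lambda^{1/(4m)},\qquad h=\Lambda/\lambda,\qquad
F=\one_{[-\Lambda,\Lambda]}*\rho .
\]
Then $F$ is of type $1$, $|F|_m\le C\Lambda^m$, and
$F(P_h)(0,0)=(\rho*n_h)(\Lambda)$. We have $|n_h(s)|\le C\langle s\rangle^5$
everywhere, and $|n_h^{(k)}(s)|\le C_ks^{5-k}$ for $s\ge\Lambda/2$ by
\eqref{eq:symbol}. All moments of $\rho$ of positive order vanish, so Taylor's
formula gives, for every $k$,
\[
F(P_h)(0,0)=n_h(\Lambda)+O(\Lambda^{-k})=h^5n(\lambda)+O(\Lambda^{-k}),\qquad
F(P_0)(0,0)=c_0\Lambda^5 .
\]
Apply Lemma \ref{lem:scale}, divide by $\Lambda^5=h^5\lambda^5$, and take
$k=5m$:
\[
\lambda^{-5}n(\lambda)-c_0=O(\lambda^{-3/2}\Lambda^m+\Lambda^{-k})
=O(\lambda^{-5/4}).
\]

It remains to compute $c_0$. Choose a left invariant frame which is orthonormal
for the constant metric $g(0)$ and whose first member is parallel to $U_0$. It
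is the image of $(U_0,U_1,U_2)$ under a linear automorphism of the group. Both
$c_0\,dx$ and $\Popp$ transform as densities, so we may assume that $g(0)=I$,
and then $\Popp=dx$ at $0$. The Fourier transform in $x_0$ and $x_3$ turns
$H_0$ into $\xi_0^2$ plus the planar Landau Hamiltonian with field $\xi_3$. The
latter has eigenvalues $(2j+1)|\xi_3|$, $j\ge0$, each with density
$|\xi_3|/2\pi$. Thus
\begin{equation}\label{eq:constant}
c_0=\frac1{(2\pi)^3}\sum_{j\ge0}\ \iint\limits_{\xi_0^2+(2j+1)|\xi_3|\le1}
|\xi_3|\,d\xi_3\,d\xi_0
=\frac1{8\pi^3}\cdot\frac{\pi^2}{8}\cdot\frac{16}{15}=\frac1{60\pi},
\end{equation}
because $\sum(2j+1)^{-2}=\pi^2/8$ and
$\int_{-1}^1(1-\xi_0^2)^2d\xi_0=16/15$.
\end{proof}

\section{Comparison along a characteristic}\label{sec:global}

\subsection{Model on a tube}

\begin{lem}\label{lem:tube}
In the situation of Lemma \ref{lem:darboux}, there are a ball
$B\subset\R^3$ about $0$ and a model $H$ with $g^{00}\le4$ whose coefficients
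$g,f$ agree with those of $\Delta$ on the tube $\cT=(-\ell,\ell)\times B$.
\end{lem}

\begin{proof}
Let $g,f$ be the coefficients of $\Delta$. Extend $f$ from a neighborhood of
the arc to an element of $C_c^\infty(\R^4)$. Choose
$\beta\in C_c^\infty((-2\ell,2\ell);[0,1])$ equal to $1$ on $[-\ell,\ell]$, and
put
\[
\bar g(x_0)=\beta(x_0)g(x_0,0)+(1-\beta(x_0))I=\diag(1,\bar G(x_0)).
\]
Then $M(\bar g)=\diag(2\kappa,\,2\bar G-\kappa x_0\bar G')$. As $\bar G'$ has
compact support, this is uniformly positive for small $\kappa>0$. Fix such a
$\kappa$. For $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$, set
\[
\tilde g(x)=\bar g(x_0)+\beta(x_0)\chi(x'/r)\big(g(x)-g(x_0,0)\big).
\]
The function $Y[\chi(x'/r)]$ is bounded independently of $r$, and $Y$ is
tangent to the axis $x'=0$. So $\tilde g-\bar g$ and $Y(\tilde g-\bar g)$ are
both $O(r)$. For small $r$, the matrix $\tilde g$ therefore satisfies
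Definition \ref{def:model} and $\tilde g^{00}\le4$. It equals $g$ on a thin
tube.
\end{proof}

The lemma applies at every $p$ if $\ell$ is small. If the characteristic of $p$
is not closed, it applies for every $\ell$. Moreover, the left translates
$g(y\,\cdot)$, $f(y\,\cdot)$ of a model are again models for small $y$, with
the same $\kappa$ and with uniform constants. Since $X$ is compact, we can
therefore assign to each $p\in X$ a chart centered at $p$ and a model agreeing
with $\Delta$ on a ball, with the radius and all constants independent of $p$.

\subsection{Short times}
Fix a point $p$, a chart centered at $p$, and a model that agrees with $\Delta$
near $p$. Write $P_X=\sqrt\Delta$ and
\[
n_X(\lambda)=\one_{[0,\lambda]}(P_X)(0,0)=e^{2f(0)}N(\lambda^2;p),
\]
the kernel being taken with respect to $dx$. Below, $Q$ stands for either $P$
or $P_X$, and $n_Q$ for $n$ or $n_X$ accordingly. By (B), \eqref{eq:duhamel}
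and \eqref{eq:fourier}, there are $t_0>0$ and a ball $B_0$ about $0$ such that
\begin{equation}\label{eq:short}
F(P_X)u=F(P)u\qquad\text{for $F$ of type $t_0$ and $u\in C_c^\infty(B_0)$.}
\end{equation}
In particular $F(P_X)(\cdot,0)=F(P)(\cdot,0)$ for such $F$. For a Schwartz
function $\sigma$ we put
\[
\sigma_\lambda(s)=\sigma(s-\lambda)+\sigma(-s-\lambda).
\]
This is of type $T$ whenever $\hat\sigma$ is supported in $[-T,T]$.

\begin{lem}\label{lem:cluster}
For $\lambda\ge0$ and $u\in C_c^\infty(B_0)$,
\[
\int_{[\lambda,\lambda+1]}dn_Q\le C\langle\lambda\rangle^4,\qquad
\|\one_{[\lambda,\lambda+1]}(Q)u\|^2\le C\langle\lambda\rangle^{-1}\|u\|_{Y,3}^2 .
\]
\end{lem}

\begin{proof}
Choose $\sigma\ge\one_{[0,1]}$ with $\hat\sigma\in C_c^\infty(-t_0,t_0)$. By
\eqref{eq:short}, the left sides are at most $\int\sigma_\lambda\,dn$ and
$\int\sigma_\lambda\,d\nu_u$. These are bounded as claimed by Propositions
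\ref{prop:modelweyl} and \ref{prop:mourre}.
\end{proof}

\subsection{Long times}
For longer times, waves can leave the tube. The next proposition controls the
resulting error when the initial value is a $\partial_3$ derivative. Its point
is that $\partial_3=[U_1,U_2]$ counts as two horizontal derivatives, while the
bound involves only one.

\begin{prop}\label{prop:long}
Let $H$ be the model of Lemma \ref{lem:tube} and let $T=\ell/4$. There are a
ball $B_1$ about $0$ and a constant $C$ such that, for all
$\psi\in C_c^\infty(B_1)$ and all $F$ of type $T$,
\[
\Big|\,\|F(P_X)\partial_3\psi\|-\|F(P)\partial_3\psi\|\,\Big|
\le C\|\hat F\|_{L^1}\|\psi\|_W .
\]
\end{prop}

\begin{proof}
Choose $\chi=\chi(x')\in C_c^\infty(B)$ equal to $1$ near $0$, and let $B_1$ be
a ball on which $\chi=1$ and $|x_0|<T$. The vector field
\[
\Theta=\chi\partial_3+(U_2\chi)U_1-(U_1\chi)U_2
\]
equals $\partial_3$ on $B_1$. It preserves $E$, since
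\[
[U_j,\Theta]=(U_jU_2\chi)U_1-(U_jU_1\chi)U_2,\qquad j=0,1,2 .
\]
Hence $[H,\Theta]$ is a sum of terms $U_ib^{ij}U_j$, $b^jU_j$ and $b$ with
bounded coefficients, and it maps $W$ boundedly to $W^*$.

For $|t|\le T$ put $u(t)=\cos(tP)\psi$ and $v(t)=\Theta u(t)$. Then
$\|u(t)\|_W\le C\|\psi\|_W$. By (B) and $g^{00}\le4$, the function $u(t)$ is
supported in $|x_0|\le3T$. So $v(t)$ is supported in a fixed compact subset of
$\cT$, and may be regarded as a function on either $\R^4$ or $X$. For both
choices of $Q$,
\[
(\partial_t^2+Q^2)v=[H,\Theta]u,\qquad v(0)=\partial_3\psi,\qquad
\partial_tv(0)=0 .
\]
Let $\zeta\in C_c^\infty(\cT)$ equal $1$ near that compact set. For a test
function $w$ on either space,
\[
|\langle[H,\Theta]u,w\rangle|\le C\|u\|_W\|\zeta w\|_W
\le C\|\psi\|_W\|\langle Q\rangle w\| .
\]
That is, $\|\langle Q\rangle^{-1}[H,\Theta]u\|\le C\|\psi\|_W$. Since
$|\sin(\tau s)/s|\le(1+|\tau|)\langle s\rangle^{-1}$, formula
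\eqref{eq:duhamel} gives
\[
\|\cos(tQ)\partial_3\psi-v(t)\|\le C\|\psi\|_W .
\]
By \eqref{eq:fourier}, both $F(P)\partial_3\psi$ and $F(P_X)\partial_3\psi$ lie
within $C\|\hat F\|_{L^1}\|\psi\|_W$ of the same function
$\frac1{2\pi}\int\hat F(t)v(t)\,dt$, which is supported in $\cT$.
\end{proof}

\section{Weyl laws}\label{sec:weyl}

For $\lambda\ge1$ and a rapidly decreasing, piecewise continuous function
$\vartheta$, put
\[
I^Q_\lambda(\vartheta)=\lambda^{-4}\int\vartheta(s-\lambda)\,dn_Q(s).
\]
Lemma \ref{lem:cluster} gives
\begin{equation}\label{eq:Ibound}
|I_\lambda^Q(\vartheta)|\le C|\vartheta|_6 .
\end{equation}
For the model we have
\begin{equation}\label{eq:Imodel}
I_\lambda^P(\vartheta)\to5c_0\int\vartheta\qquad(\lambda\to\infty).
\end{equation}
This holds for indicator functions of intervals by Proposition
\ref{prop:modelweyl}, and then in general by \eqref{eq:Ibound}. The same limit
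holds on $X$ at points off the closed characteristics.

\begin{prop}\label{prop:equi}
If the characteristic of $p$ is not closed, then
$I_\lambda^{P_X}(\vartheta)\to5c_0\int\vartheta$ for every such $\vartheta$.
\end{prop}

\begin{proof}
A change of chart multiplies $n_X$ and $c_0$ by the same factor, so we are free
to choose the chart and the model.

First let $\vartheta=\sigma^2$, where $\sigma$ is real and
$\hat\sigma\in C_c^\infty(-T,T)$ for some $T$. Use the model of Lemma
\ref{lem:tube} with $\ell=4T$. For large $\lambda$, \eqref{eq:short} shows that
the function $\phi_\lambda$ of \eqref{eq:phi} equals
$\eta(Q/\lambda)(\cdot,0)$ for both choices of $Q$. Since
$|\eta(s/\lambda)^2-1|\le C|s-\lambda|/\lambda$, Lemma \ref{lem:cluster} gives
\begin{equation}\label{eq:norm}
\|\sigma_\lambda(Q)\phi_\lambda\|^2=\int\sigma_\lambda(s)^2\eta(s/\lambda)^2dn_Q(s)
=\lambda^4I^Q_\lambda(\sigma^2)+O(\lambda^3).
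\end{equation}

We now write $\phi_\lambda$ as a $\partial_3$ derivative plus a small error.
Fix $\zeta\in C_c^\infty(\R)$ with integral one and put
\[
\Omega_\lambda=\lambda^{-1/2}\zeta(\lambda^{-1/2}x_3)\int_\R\Phi_\lambda\,dx_3,
\qquad\Psi_\lambda=\int_{-\infty}^{x_3}(\Phi_\lambda-\Omega_\lambda)\,dx_3 .
\]
Both are supported in a box $|x_0|,|x_1|,|x_2|\le C$,
$|x_3|\le C\lambda^{1/2}$. There $Y^j\Omega_\lambda=O(\lambda^{-1/2})$, while
$\Psi_\lambda$ and $U_j\Psi_\lambda$ are $O(1)$. Hence
$\|\Omega_\lambda\|_{Y,3}=O(\lambda^{-1/4})$ and
$\|\Psi_\lambda\|_W=O(\lambda^{1/4})$. With
$\psi_\lambda=\lambda^3\Psi_\lambda\circ\delta_\lambda$ and
$\omega_\lambda=\lambda^5\Omega_\lambda\circ\delta_\lambda$, we obtain
\[
\phi_\lambda=\partial_3\psi_\lambda+\omega_\lambda,\qquad
\|\psi_\lambda\|_W=O(\lambda^{7/4}),\qquad
\|\omega_\lambda\|_{Y,3}=O(\lambda^{9/4}).
\]
For large $\lambda$, the supports of $\psi_\lambda$ and $\omega_\lambda$ lie in
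$B_0\cap B_1$.

Lemma \ref{lem:cluster} gives
$\|\sigma_\lambda(Q)\omega_\lambda\|\le C\lambda^{-1/2}\|\omega_\lambda\|_{Y,3}
=O(\lambda^{7/4})$ for both $Q$. Apply Proposition \ref{prop:long} to
$\psi_\lambda$ and $F=\sigma_\lambda$, noting that
$\|\widehat{\sigma_\lambda}\|_{L^1}\le2\|\hat\sigma\|_{L^1}$. The result is
\[
\|\sigma_\lambda(P_X)\phi_\lambda\|=\|\sigma_\lambda(P)\phi_\lambda\|
+O(\lambda^{7/4}).
\]
Both norms are $O(\lambda^2)$, so \eqref{eq:norm} yields
$I_\lambda^{P_X}(\sigma^2)=I_\lambda^P(\sigma^2)+O(\lambda^{-1/4})$. By
\eqref{eq:Imodel}, the claim holds for $\vartheta=\sigma^2$.

These $\sigma$ are dense among real Schwartz functions, so by
\eqref{eq:Ibound} the claim holds for the square of any real Schwartz function.
By polarization it holds for all $\vartheta\in C_c^\infty(\R)$. As
$I^{P_X}_\lambda$ is a positive measure, it then holds for piecewise continuous
$\vartheta$ with compact support. Finally, \eqref{eq:Ibound} removes the
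restriction on the support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Use the charts and models with constants independent of $p$ described after
Lemma \ref{lem:tube}. Choose a real $\rho$ of type $t_0$ with integral one, and
put
\[
F=\one_{[-\lambda,\lambda]}*\rho,\qquad
\vartheta(s)=\one_{(-\infty,0]}(s)-\int_s^\infty\rho .
\]
The function $\vartheta$ is piecewise continuous and rapidly decreasing, and
for $s\ge0$
\[
\one_{[0,\lambda]}(s)=F(s)+\vartheta(s-\lambda)+\int_{s+\lambda}^\infty\rho .
\]
Integrate this against $dn_X-dn$. The first term on the right contributes zero
by \eqref{eq:short}, and the last contributes $O(1)$ by Lemma
\ref{lem:cluster}. Thus
\[
n_X(\lambda)-n(\lambda)=\lambda^4\big(I^{P_X}_\lambda(\vartheta)
-I^P_\lambda(\vartheta)\big)+O(1).
\]
By \eqref{eq:Ibound} this is $O(\lambda^4)$, uniformly in $p$. If the
characteristic of $p$ is not closed, it is $o(\lambda^4)$ by \eqref{eq:Imodel}
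and Proposition \ref{prop:equi}. Now insert
$n(\lambda)=c_0\lambda^5+O(\lambda^{15/4})$ and divide by $e^{2f(0)}$. Since
$e^{-2f(0)}c_0=\frac1{60\pi}\frac{\Popp}{\mu}(p)$, replacing $\lambda^2$ by
$\lambda$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrating \eqref{eq:local} against $\mu$ gives \eqref{eq:sharp}. Suppose that
the closed characteristics cover a null set. Then the remainder in
\eqref{eq:local}, divided by $\lambda^2$, is uniformly bounded and tends to
zero for almost every $p$. Its integral tends to zero by dominated convergence.
\end{proof}

\end{document}
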